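\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{maindefn}[mainthm]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Co}{\mathscr C}
\newcommand{\Fs}{\mathscr F}
\newcommand{\V}{\mathcal V}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\divg}{\operatorname{div}}

\title{On the Frobenius Theorem for Osgood Subbundles and Its Sharpness}
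\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Osgood condition is the exact regularity threshold for the real Frobenius theorem with distributional involutivity.

Let $\V$ be a tangent subbundle which is H\"older of some order above $\frac12$, so that its involutivity makes sense in distributions. If $\V$ has an Osgood modulus of continuity, we prove that it is tangent to a foliation if and only if it is involutive, and we give the optimal modulus of continuity of the holonomy. This extends the log-Lipschitz theorem of L.~Yao and solves two problems from his thesis. We also prove a singular version, and we characterize the integrable Osgood subbundles without any H\"older assumption.

In the other direction, for every non-Osgood modulus $\mu$ and all $2\le r<n$, we construct an involutive rank $r$ subbundle of $T\R^n$ of class $\Co^\mu\cap\Co^{1-}$ which has no integral manifold at all. The Osgood condition on the structure coefficients in the singular version is sharp as well, even for smooth vector fields.
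\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Mf$ be an $n$-dimensional manifold and let $\V\le T\Mf$ be a real tangent subbundle of rank $r$. An \textbf{integral manifold} of $\V$ is a nonempty $C^1$ submanifold $\Sf$ with $T_q\Sf=\V_q$ for all $q\in\Sf$. The Frobenius theorem foliates $\Mf$ by integral manifolds when the sections of $\V$ are closed under Lie brackets. Below $C^1$ it is known in the following classes.
\begin{itemize}
\item Lipschitz subbundles, by Simi\'c \cite{Sim} and Rampazzo \cite{Ram}. The singular version, where the rank may vary, is due to Montanari and Morbidelli \cite{MM}.
\item Log-Lipschitz subbundles, by Yao \cite{YaoLL}, \cite[Theorem 1]{Yao}. Here the brackets are generalized functions. The singular version is \cite[Theorem 2]{Yao}.
\end{itemize}

When $r=1$, continuity gives the existence of integral curves and Osgood's condition \cite{Osg} gives their uniqueness. Yao asked whether the Frobenius theorem, and the commutation of flows behind it, hold under Osgood's condition \cite[Problems 3.3.12 and 3.3.13]{Yao}. We prove that they do. We also prove that for $r\ge2$ no weaker modulus of continuity guarantees even one integral manifold.

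\subsection{The main results}

A \textbf{modulus} is a continuous nondecreasing function $\mu:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$ and for which $\mu(\rho)/\rho$ is nonincreasing.\footnote{The last condition costs nothing. On a ball, the optimal modulus $\omega$ of a uniformly continuous function is subadditive, so it has a concave majorant bounded by $2\omega$.} It is \textbf{Osgood} if $\int_0^1d\rho/\mu(\rho)=\infty$. The space $\Co^\mu$ has the norm
\[
\|f\|_{\Co^\mu}=\sup|f|+\sup_{z\ne z'}\frac{|f(z)-f(z')|}{\mu(|z-z'|)}.
\]
We write $\Co^\alpha$, $\alpha\in\R$, for the H\"older--Zygmund spaces, and put $\Co^{\alpha+}=\bigcup_{\beta>\alpha}\Co^\beta$ and $\Co^{\alpha-}=\bigcap_{\beta<\alpha}\Co^\beta$. A subbundle belongs to a class if it has local bases in that class. The next two notions are taken from \cite[Definitions 0 and 3.3.1]{Yao}.

\setcounter{mainthm}{-1}
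\begin{maindefn}
Let $\Mf$ be a $C^{1,1}$ manifold and let $\V\le T\Mf$ be continuous of rank $r$.
\begin{itemize}
\item If $\V$ is $\Co^{\frac12+}$, it is \textbf{involutive in the sense of distributions} when the distribution $\langle\theta,[X,Y]\rangle$ vanishes for all $\Co^{\frac12+}$ sections $X,Y$ of $\V$ and all $\Co^{\frac12+}$ one-forms $\theta$ annihilating $\V$.
\item $\V$ is \textbf{locally integrable} if every point has an open neighborhood which is the image of a homeomorphism $\Phi(t,s)$, defined on an open subset of $\R^r_t\times\R^{n-r}_s$, such that $\partial_{t^1}\Phi,\dots,\partial_{t^r}\Phi$ are continuous and form a basis of $\V_{\Phi(t,s)}$ at each $(t,s)$.
\end{itemize}
\end{maindefn}

\begin{mainthm}[The Frobenius theorem for Osgood subbundles]\label{T:Fro}
Let $\Mf$ be an $n$-dimensional $C^{1,1}$ manifold, let $\mu$ be an Osgood modulus, and let $\V\le T\Mf$ be a rank $r$ subbundle of class $\Co^\mu\cap\Co^{\frac12+}$. Then $\V$ is locally integrable if and only if it is involutive in the sense of distributions.

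In that case, in suitable $C^{1,1}$ coordinates centered at any given point, one can take $\Phi(t,s)=(t,\varphi(t,s))$ with $\varphi(0,s)=s$ and
\begin{equation}\label{E:Hol}
\bigg|\int_{|s-s'|}^{|\varphi(t,s)-\varphi(t,s')|}\frac{d\rho}{\mu(\rho)}\bigg|\le C|t|,\qquad s\neq s'.
\end{equation}
\end{mainthm}

For $\mu(\rho)=\rho\log\frac e\rho$ near $0$, \eqref{E:Hol} shows that $\Phi$ and its inverse are $\Co^{1-\eps}$ on small neighborhoods, as in \cite[Theorem 1]{Yao}. The bound is attained, with $C=1$ and $s'=0$, by the span of $\partial_x+\mu(|y|)\operatorname{sgn}(y)\partial_y$. For $\mu(\rho)=\rho\log\frac1\rho\log\log\frac1\rho$ near $0$, this example has $\varphi(t,s)=\exp(-(\log\frac1s)^{e^{-t}})$ for small $s>0$. So Theorem \ref{T:Fro} covers foliations whose holonomy is not H\"older of any order.

\begin{remark*}
The ``only if'' part holds for every $\Co^{\frac12+}$ subbundle, Osgood or not; see Proposition \ref{P:Conv}. This answers the second question in \cite[Remark 3.3.6]{Yao}.
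\end{remark*}

\begin{maincor}[Flow commuting for Osgood vector fields]\label{C:Flow}
Let $\mu$ be an Osgood modulus and let $X,Y$ be vector fields of class $\Co^\mu_\loc\cap\Co^{\frac12+}_\loc$ on an open subset of $\R^n$. Then $[X,Y]=0$ as a distribution if and only if, near every point, $e^{aX}e^{bY}=e^{bY}e^{aX}$ for all small $a,b$.
\end{maincor}

For the singular version, fix a real Schwartz function $\phi$ whose Fourier transform equals $1$ on $B(0,1)$ and is supported in $B(0,2)$, and let $\phi_\eps=\eps^{-n}\phi(\cdot/\eps)$. We say that a distribution $c$ on an open set $\Omega\subseteq\R^n$ is in $\Co^{\mu-1}_\loc(\Omega)$ if
\[
\sup_{\Omega'}|\phi_\eps*(\chi c)|\le C_{\Omega',\chi}\,\mu(\eps)/\eps,\qquad 0<\eps\le1,
\]
whenever $\Omega'\Subset\Omega$ and $\chi\in C_c^\infty(\Omega)$ equals $1$ near $\overline{\Omega'}$. This class contains the first derivatives of $\Co^\mu$ functions. For the log-Lipschitz modulus it contains the class of coefficients allowed in \cite[Theorem 2]{Yao}.

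An integral manifold of vector fields $X_1,\dots,X_m$ is a nonempty $C^1$ submanifold whose tangent space at each of its points $q$ is $\Span(X_1(q),\dots,X_m(q))$. A Lipschitz curve is \textbf{admissible} if $\dot\gamma=\sum_ju^jX_j(\gamma)$ almost everywhere with $u^j\in L^\infty$. The \textbf{orbit} of $p$ consists of the points joined to $p$ by admissible curves.

\begin{mainthm}[A singular Frobenius theorem for Osgood vector fields]\label{T:Sing}
Let $\mu$ be an Osgood modulus and let $X_1,\dots,X_m$ be vector fields of class $\Co^\mu_\loc\cap\Co^{\frac12+}_\loc$ on an open set $\Omega\subseteq\R^n$. Suppose that
\[
[X_i,X_j]=\sum_{k=1}^mc_{ij}^kX_k,\qquad c_{ij}^k\in\Co^{\mu-1}_\loc(\Omega)\cap\Co^{-\frac12}_\loc(\Omega).
\]
Then through every point there is an integral manifold, unique as a germ, and every orbit is an injectively immersed integral manifold.
\end{mainthm}

The same conclusion holds on a $C^{1,1}$ manifold if the hypotheses hold in some chart around each point. Both theorems fail for every non-Osgood modulus.

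\begin{mainthm}[Sharpness of Theorem \ref{T:Fro}]\label{T:Sharp}
Let $\mu$ be a modulus which is not Osgood, and let $2\le r<n$. There is a rank $r$ subbundle of $T\R^n$ of class $\Co^\mu\cap\Co^{1-}$ which is involutive in the sense of distributions and has no integral manifold through any point.
\end{mainthm}

In particular, distributional involutivity does not give an analogue of Peano's existence theorem in any H\"older class $\Co^\alpha$ with $\frac12<\alpha<1$.

\begin{mainthm}[Sharpness of the coefficients in Theorem \ref{T:Sing}]\label{T:SharpSing}
Let $\mu$ be a modulus which is not Osgood. There are $C^\infty$ vector fields $X,Y$ on $\R^2$ and $c\in\Co^{\mu-1}_\loc\cap\Co^{0-}_\loc$ such that $[X,Y]=cY$, but no integral manifold of $X,Y$ passes through the origin.
\end{mainthm}

Problem 3.4.13 of \cite{Yao} asks whether structure coefficients in $\Co^\beta$, $-1<\beta<0$, force a module of smooth vector fields to have an integral manifold through each point. By Theorem \ref{T:SharpSing} the answer is negative for every such $\beta$.

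An Osgood function need not be $\Co^{\frac12+}$, and then the products in a Lie bracket may be undefined. Our proofs go through the following notion, which involves no product of distributions.

\begin{maindefn}\label{D:OI}
An \textbf{Osgood weight} is a nonincreasing function $L:(0,1]\to[1,\infty)$ with $\int_0^1\frac{d\eps}{\eps L(\eps)}=\infty$. Continuous vector fields $X_1,\dots,X_m$ are \textbf{Osgood involutive} near $p\in\R^n$ if there are a neighborhood $U$ of $p$, an Osgood weight $L$, and for each $0<\eps\le1$ some $C^1$ vector fields $X_i^\eps$ and functions $c_{ij}^{k\eps}$, such that on $U$
\begin{gather}
|\nabla X_i^\eps|\le L(\eps),\qquad|c_{ij}^{k\eps}|\le L(\eps),\label{E:OI1}\\
|X_i^\eps-X_i|\le\eps,\qquad\Big|[X_i^\eps,X_j^\eps]-\sum_kc_{ij}^{k\eps}X_k^\eps\Big|\le\eps.\label{E:OI2}
\end{gather}
\end{maindefn}

\begin{mainthm}[Characterization of integrable Osgood subbundles]\label{T:Char}
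For a continuous tangent subbundle $\V$ over an open subset of $\R^n$, the following are equivalent.
\begin{enumerate}
\item[(a)] Near every point, $\V$ has an Osgood involutive basis.
\item[(b)] $\V$ is locally integrable, and near every point it is $\Co^\mu$ for some Osgood modulus $\mu$.
\end{enumerate}
\end{mainthm}

\subsection{Notations and organization}

The word ``distribution'' always means generalized function. We write $A\lesssim B$ for $A\le CB$, where $C$ is independent of the small parameters in play, and $A\approx B$ for $A\lesssim B\lesssim A$. Derivatives of vector-valued maps carry the operator norm. The flow of $X$ is $e^{tX}$.

After permuting the coordinates $(x,y)\in\R^r\times\R^{n-r}$ of a chart, a rank $r$ subbundle has, near a given point, a unique basis of the form
\begin{equation}\label{E:Can}
X_j=\partial_{x^j}+f_j(x,y)\cdot\partial_y,\qquad1\le j\le r.
\end{equation}
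We call it the \textbf{canonical basis}. It is as regular as the subbundle. A $\Co^{\frac12+}$ subbundle is involutive in the sense of distributions if and only if its canonical bases satisfy $[X_i,X_j]=0$. Indeed, these brackets have no $\partial_x$ component, so one direction follows by pairing with the forms $dy^k-\sum_jf_j^kdx^j$, and the other follows from the Leibniz rule; see \cite[Proposition 3.2.1]{Yao}.

Section \ref{S:Tools} contains the tools, the key one being Proposition \ref{P:Key}. In Section \ref{S:Proofs} we discuss earlier work and prove the positive results. Section \ref{S:Ex}, which can be read independently, proves Theorems \ref{T:Sharp} and \ref{T:SharpSing}. We do not treat the complex or quantitative theorems of \cite{Yao}.

\section{The Tools}\label{S:Tools}

\subsection{On Osgood weights}

A nonincreasing $L\ge1$ is an Osgood weight if and only if $\sum_k1/L(A^{-k})=\infty$ for one, and then every, $A>1$. If $L$ is an Osgood weight, so are $L(\eps^2)$ and $CL(\eps/C)$ for $C\ge1$. If $\mu$ is an Osgood modulus, then $C\mu(\eps)/\eps$ is an Osgood weight for large $C$.

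We use \textbf{Osgood's inequality} in the following form. Let $d$ be a Lipschitz function from an interval to $[0,1]$ with $|d'|\le A\,d\,L(d)$ almost everywhere on $\{d>0\}$. Then either $d\equiv0$, or $d$ never vanishes and
\begin{equation}\label{E:Osg}
\bigg|\int_{d(\tau)}^{d(\tau')}\frac{d\rho}{\rho L(\rho)}\bigg|\le A|\tau-\tau'|.
\end{equation}
This follows by substitution on each component of $\{d>0\}$.

If $|X^\eps-X|\le\eps$ and $|\nabla X^\eps|\le L(\eps)$ for all $0<\eps\le1$ on a ball of diameter at most $1$, then taking $\eps=|z-z'|$ gives
\begin{equation}\label{E:Mod}
|X(z)-X(z')|\le3|z-z'|\,L(|z-z'|).
\end{equation}
In particular the integral curves of $X$ are unique.

\begin{lem}\label{L:Reindex}
Let $L$ be an Osgood weight, and let $0<\eps_0\le1$, $a>0$ and $C,N\ge1$. To verify Definition \ref{D:OI}, it suffices to find approximations for $0<\eps\le\eps_0$ with the bound $CL(\eps)$ in \eqref{E:OI1} and the bound $C\eps^aL(\eps)^N$ in \eqref{E:OI2}.
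\end{lem}

\begin{proof}
Put $L_\nu=L(2^{-\nu})$. Let $\nu_1<\nu_2<\cdots$ list the integers $\nu\ge1$ with $2^{-\nu}\le\eps_0$ and $CL_\nu^N\le2^{a\nu/2}$. The sum of $1/L_\nu$ over the other integers converges, so $\sum_j1/L_{\nu_j}=\infty$. Fix an integer $k\ge2/a$. By monotonicity $\sum_j1/L_{\nu_{kj}}=\infty$.

For $2^{-j}<\eps\le2^{1-j}$, $j\ge1$, put $\sigma(\eps)=2^{-\nu_{kj}}$. Then $CL\circ\sigma$ is an Osgood weight, and
\[
C\sigma(\eps)^aL(\sigma(\eps))^N\le2^{-a\nu_{kj}/2}\le2^{-j}<\eps.
\]
So the approximations with index $\sigma(\eps)$ satisfy Definition \ref{D:OI}.
\end{proof}

\subsection{An approximation result for distributional brackets}

We need the following standard facts \cite[Sections 2.5.12, 2.8.2 and 2.11.2]{Tri}. The space $\Co^{-\frac12}(\R^n)$ is the dual of the Besov space $B^{1/2}_{11}(\R^n)\supset W^{1,1}(\R^n)$, which has the norm
\[
\|h\|_{L^1}+\int_{\R^n}\|h(\cdot+v)-h\|_{L^1}\,|v|^{-n-\frac12}\,dv.
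\]
For $\alpha>\frac12$ the product is a bounded bilinear map $\Co^\alpha\times\Co^{-\frac12}\to\Co^{-\frac12}$, and $\langle fg,h\rangle=\langle g,fh\rangle$.

The next lemma is a form of Yao's approximation theorem \cite[Section 2.1.4]{Yao}. We include a short proof.

\begin{lem}\label{L:Prod}
Let $\frac12<\alpha<1$, $f\in\Co^\alpha(\R^n)$ and $g\in\Co^{-\frac12}(\R^n)$. For any Schwartz function $\psi$ of integral $1$,
\[
\|\psi_\eps*(fg)-(\psi_\eps*f)(\psi_\eps*g)\|_{L^\infty}\lesssim\eps^{\alpha-\frac12},\qquad0<\eps\le1.
\]
\end{lem}

\begin{proof}
Fix $z$ and let $h=(f-f(z))\psi_\eps(z-\cdot)$. Then $\|h\|_{L^1}\lesssim\eps^\alpha$. For $|v|\le\eps$ we also have $\|h(\cdot+v)-h\|_{L^1}\lesssim|v|^\alpha+\eps^{\alpha-1}|v|\lesssim|v|^\alpha$. Hence $\|h\|_{B^{1/2}_{11}}\lesssim\eps^{\alpha-\frac12}$, and
\[
|\psi_\eps*(fg)(z)-f(z)\,\psi_\eps*g(z)|=|\langle g,h\rangle|\lesssim\eps^{\alpha-\frac12}.
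\]
Finally $|f-\psi_\eps*f|\,|\psi_\eps*g|\lesssim\eps^\alpha\eps^{-\frac12}$.
\end{proof}

\begin{prop}\label{P:Approx}
Under the hypotheses of Theorem \ref{T:Sing}, $X_1,\dots,X_m$ are Osgood involutive near every point. If all $c_{ij}^k$ vanish, one can take $c_{ij}^{k\eps}=0$.
\end{prop}

\begin{proof}
Take a ball $U\Subset\Omega$ and $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline U$. Then $\chi X_i\in\Co^\mu\cap\Co^\alpha$ for some $\frac12<\alpha<1$. Put $X_i^\eps=\phi_\eps*(\chi X_i)$ and $c_{ij}^{k\eps}=\phi_\eps*(\chi c_{ij}^k)$. Since $\mu(|v|)\le\mu(\eps)(1+|v|/\eps)$, on $U$ we have
\[
|\nabla X_i^\eps|+|c_{ij}^{k\eps}|\lesssim\mu(\eps)/\eps,\qquad|X_i^\eps-X_i|\lesssim\eps^\alpha.
\]
The compactly supported distribution $R_{ij}=[\chi X_i,\chi X_j]-\sum_k(\chi c_{ij}^k)(\chi X_k)$ vanishes near $\overline U$. As $\phi$ is Schwartz, $|\phi_\eps*R_{ij}|\lesssim\eps$ on $U$. Each term of $R_{ij}$ is the product of a $\Co^\alpha$ function and a $\Co^{-\frac12}$ distribution, so Lemma \ref{L:Prod} gives
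\[
\Big|[X_i^\eps,X_j^\eps]-\sum_kc_{ij}^{k\eps}X_k^\eps-\phi_\eps*R_{ij}\Big|\lesssim\eps^{\alpha-\frac12}.
\]
Now apply Lemma \ref{L:Reindex}.
\end{proof}

\subsection{The flow commuting of Osgood vector fields}

For the singular theorem we need commutation on an invariant subset $K$. In the constant rank case one takes $K=U$.

\begin{prop}\label{P:Key}
Let $U=B(0,R)\subset\R^n$ with $R\le\frac12$, and let $L$ be an Osgood weight. Let $X,Y$ be bounded continuous vector fields on $U$ and put $M=1+\sup|X|+\sup|Y|$. Let $K\subseteq U$ contain every integral curve of $X$ or $Y$ in $U$ that meets it. Suppose that for $0<\eps\le1$ there are $C^1$ vector fields $X^\eps,Y^\eps$ on $U$ with
\begin{gather}
|X^\eps-X|,\,|Y^\eps-Y|\le\eps,\qquad|\nabla X^\eps|,\,|\nabla Y^\eps|\le L(\eps),\notag\\
|[X^\eps,Y^\eps](z)|\le\eps L(\eps)+L(\eps)^2\dist(z,K),\qquad z\in U.\label{E:KeyHyp}
\end{gather}
Then $e^{aX}e^{bY}q=e^{bY}e^{aX}q$ whenever
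\begin{equation}\label{E:Allowed}
q\in K,\qquad|q|+M(|a|+|b|)<R.
\end{equation}
\end{prop}

\begin{proof}
Call a triple $(q,a,b)$ \emph{allowed} if it satisfies \eqref{E:Allowed}, and define its defect
\[
E(q,a,b)=|e^{aX}e^{bY}q-e^{bY}e^{aX}q|.
\]
All the vector fields involved are bounded by $M$. Hence all trajectories below stay in $U$, and $E\le1$.

\medskip\noindent\textit{Step 1: short times.} We claim that for an allowed triple with $|a|,|b|\le t$,
\begin{equation}\label{E:Short}
tL(\eps)\le1\quad\Longrightarrow\quad E(q,a,b)\le111\,\eps.
\end{equation}
Write $V=X^\eps$, $W=Y^\eps$, $L=L(\eps)$, and $\Gamma(\sigma,\tau)=e^{\sigma V}e^{\tau W}q$ for $\sigma$ between $0$ and $a$ and $\tau$ between $0$ and $b$. Gronwall's inequality gives $|e^{\sigma X}z-e^{\sigma V}z'|\le e^{L|\sigma|}(|z-z'|+|\sigma|\eps)$, and likewise for $Y$ and $W$. Therefore
\begin{equation}\label{E:Compare}
|\Gamma(\sigma,\tau)-e^{\sigma X}e^{\tau Y}q|\le(e^2+e)t\eps\le11t\eps,
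\end{equation}
and the same bound holds with the flows in the other order. Since $e^{\sigma X}e^{\tau Y}q\in K$, \eqref{E:KeyHyp} gives $|[V,W]\circ\Gamma|\le12\eps L$.

The function $\xi=\partial_\tau\Gamma-W\circ\Gamma$ vanishes at $\sigma=0$. By the variational equation,
\[
\partial_\sigma\xi=(\nabla V\circ\Gamma)\,\xi-[V,W]\circ\Gamma.
\]
Thus $|\xi|\le e\,t\cdot12\eps L\le12e\,\eps$. So the curve $\tau\mapsto\Gamma(a,\tau)$ starts at $e^{aV}q$ and solves the equation of $W$ up to the error $12e\,\eps$. Another use of Gronwall's inequality gives $|e^{aV}e^{bW}q-e^{bW}e^{aV}q|\le12e^2t\eps$. Together with \eqref{E:Compare} and $t\le1$, this yields $E\le(22+12e^2)\eps\le111\eps$.

\medskip\noindent\textit{Step 2: bisection.} For $t>0$ and $u,v\in(0,1]$ consider the signed integral
\[
G_t(u,v)=\int_u^v\frac{d\rho}{\rho\max(L(\rho),1/t)}.
\]
It satisfies
\begin{equation}\label{E:Mult}
G_t(u,v)\le t\log A\qquad\text{if }v\le Au,\ A\ge1.
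\end{equation}
Let $(q,a,b)$ be allowed, with $|a|,|b|\le t$ and defect $E>0$. We claim that some allowed triple $(q',\frac a2,b)$ has defect $E'>0$ with $G_t(E',E)\le3t$.

Put $q_1=e^{\frac a2X}q$, $z=e^{\frac a2X}e^{bY}q$ and $z'=e^{bY}q_1$. The triples $(q,\frac a2,b)$ and $(q_1,\frac a2,b)$ are allowed, and
\[
E\le|e^{\frac a2X}z-e^{\frac a2X}z'|+E(q_1,\tfrac a2,b).
\]
If the second term is at least $E/2$, take $q'=q_1$ and use \eqref{E:Mult}. Otherwise the first term, call it $E_*$, is at least $E/2$. Take $q'=q$, so that $E'=|z-z'|>0$. By \eqref{E:Mod} and \eqref{E:Osg} we have $G_t(E',E_*)\le\frac32t$, and $G_t(E_*,E)\le t\log2$ by \eqref{E:Mult}. The claim follows.

Repeating the argument with $X$ and $Y$ exchanged, we find an allowed triple $(q'',\frac a2,\frac b2)$ whose defect $E''>0$ satisfies $G_t(E'',E)\le6t$.

\medskip\noindent\textit{Step 3: conclusion.} Suppose that an allowed triple $(q_0,a,b)$ has defect $E_0>0$. Put $t_k=2^{-k}\max(|a|,|b|)$. Step 2 gives allowed triples $(q_k,2^{-k}a,2^{-k}b)$ with defects $E_k>0$ and $G_{t_k}(E_{k+1},E_k)\le6t_k$.

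Put $\rho_k=E_k/111$. By \eqref{E:Short}, $L(\rho)>1/t_k$ for every $0<\rho<\rho_k$. Hence, if $\rho_{k+1}<\rho_k$,
\[
\int_{\rho_{k+1}}^{\rho_k}\frac{d\rho}{\rho L(\rho)}=G_{t_k}(\rho_{k+1},\rho_k)\le G_{t_k}(\rho_{k+1},E_{k+1})+G_{t_k}(E_{k+1},E_k)\le(\log111+6)\,t_k\le11t_k.
\]
If $\rho_{k+1}\ge\rho_k$, the left side is nonpositive and the same bound holds. Summing, $\int_{\rho_k}^{\rho_0}\frac{d\rho}{\rho L(\rho)}\le22t_0$ for all $k$. But $\rho_k\le E_k\le4Mt_k\to0$, which contradicts the Osgood condition.
\end{proof}

\section{The Theorems and the Proofs}\label{S:Proofs}

\subsection{History remarks and ideas of the proof}

Luzzatto, T\"ureli and War \cite{LTW} proved that a continuous subbundle has integral manifolds if it admits $C^1$ approximations whose failure of involutivity tends to zero even after multiplication by an exponential of their first derivatives. Their criterion uses only certain derivatives. It also applies to some non-Osgood bundles, so it is not contained in our results.

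Yao \cite{YaoLL,Yao} introduced distributional involutivity and showed that it makes the brackets of the mollified fields $O(\eps^a)$ for some $a>0$. In the log-Lipschitz case this beats the Gronwall factor $\exp(Ct\mu(\eps)/\eps)$ for small $t$. Once $\mu(\eps)/(\eps\log\frac1\eps)\to\infty$, it does not do so for any fixed $t>0$. We take from \cite{Yao} this bracket estimate, and also the plan for the singular theorem: normalize the generators, then show that the zero set of the superfluous ones is invariant.

Commutation of flows is known for Lipschitz fields \cite{RS}, and was studied for Sobolev fields in \cite{CT,RST,RZ}. Recently Bianchini and Talamini \cite{BT} proved it for bounded $W^{1,2}_\loc$ fields with bounded divergence and vanishing bracket. Proposition \ref{P:Key} has the same outline as their proof. One estimates the commutator on the time scale reciprocal to the Lipschitz constant of an approximation, and then splits a large commutator dyadically. They sum all the pieces in $L^1$, using that the flows are Lipschitz outside small sets.

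Osgood fields need not be weakly differentiable, and their flows need not be H\"older, so that summation is not available here. We instead follow a single bad piece, as in Goursat's proof of Cauchy's theorem. The new ingredient is the scale-dependent quantity $G_t$. Both the flow for time $t$ and multiplication by a constant cost $O(t)$ in $G_t$, while \eqref{E:Short} shows that $G_t$ equals the Osgood integral in the range where it is needed.

The proof of Theorem \ref{T:Sharp} inserts plugs, in the spirit of Wilson \cite{Wil}. Their obstruction is monodromy around a set of codimension two. Monodromy also underlies Nelson's example of non-commuting flows, used in \cite{BT}.

\subsection{The general version of Theorem \ref{T:Sing} and its proof}

\begin{thm}\label{T:Gen}
Let $X_1,\dots,X_m$ be Osgood involutive near $p\in\R^n$, and let $r$ be the dimension of their span at $p$.
\begin{enumerate}
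\item[(i)] There is an integral manifold $\Sf\ni p$, unique as a germ. Every admissible curve starting at $p$ stays in $\Sf$ for a short time.
\item[(ii)] If $r=m$, then $\Span(X_1,\dots,X_m)$ is locally integrable near $p$.
\end{enumerate}
\end{thm}

\begin{proof}
\textit{Step 1: normalization.} Let $p=0$, and regard $X=(X_1,\dots,X_m)$ as a matrix with rows $X_j$. After permuting the fields and the coordinates $(x,y)\in\R^r\times\R^{n-r}$,
\[
X=\begin{pmatrix}A_1&A_2\\A_3&A_4\end{pmatrix}
\]
with an $r\times r$ block $A_1$ that is invertible on the closure of a small ball $U=B(0,R)$, $R\le\frac12$. Put
\[
P=\begin{pmatrix}A_1^{-1}&0\\-A_3A_1^{-1}&I\end{pmatrix},\qquad Y=PX.
\]
Then $Y_1,\dots,Y_r$ have the form \eqref{E:Can}, and $Y_{r+1},\dots,Y_m$ have no $\partial_x$ component. Let
\[
F=(Y_{r+1},\dots,Y_m),\qquad K=\{z\in U:F(z)=0\}.
\]
The set $K$ consists of the points where the span has dimension $r$. So $0\in K$, and $K=U$ if $r=m$.

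For small $\eps$ define $P^\eps,Y^\eps,F^\eps$ from $X^\eps$ by the same formulas. The matrix $P^\eps$ and its inverse are uniformly bounded, $|P^\eps-P|\lesssim\eps$, and $|\nabla P^\eps|\lesssim L(\eps)$. By \eqref{E:OI1}, \eqref{E:OI2} and the Leibniz rule,
\[
[Y_i^\eps,Y_j^\eps]=\sum_{k=1}^m\tilde c_{ij}^{k\eps}Y_k^\eps+O(\eps),\qquad|\tilde c_{ij}^{k\eps}|\lesssim L(\eps).
\]
The left side has no $\partial_x$ component, so $\tilde c_{ij}^{k\eps}=O(\eps)$ for $k\le r$. Replace $Y^\eps$ by $Y^{\eps/C}$ and $L(\eps)$ by $CL(\eps/C)$, with $C$ large. Then on $U$, for all $0<\eps\le1$,
\begin{equation}\label{E:Norm}
|Y^\eps-Y|\le\eps,\qquad|\nabla Y^\eps|\le L(\eps),\qquad|[Y_i^\eps,Y_j^\eps]|\le L(\eps)|F^\eps|+\eps.
\end{equation}
Here $Y$ and $F$ are regarded as maps into Euclidean spaces.

\medskip\noindent\textit{Step 2: $K$ is invariant.} Let $\gamma$ be an admissible curve in $U$ with $\gamma(0)\in K$. Then $\dot\gamma=\sum_{j=1}^mu^jY_j(\gamma)$ with bounded $u^j$. For $k>r$ and any $j$,
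\[
Y_j\cdot\nabla Y_k^\eps=(Y_j-Y_j^\eps)\cdot\nabla Y_k^\eps+[Y_j^\eps,Y_k^\eps]+Y_k^\eps\cdot\nabla Y_j^\eps.
\]
Hence $|\frac d{d\tau}F^\eps(\gamma)|\lesssim L(\eps)(|F^\eps(\gamma)|+\eps)$ by \eqref{E:Norm}. By Gronwall's inequality there is $A>1$, independent of $\eps$, such that
\[
|F(\gamma(\tau))|\le\eps,\quad|\tau'-\tau|\le1/L(\eps)\quad\Longrightarrow\quad|F(\gamma(\tau'))|\le A\eps.
\]
Start from $F(\gamma(0))=0$ and use this with $\eps=A^{-N},A^{-N+1},\dots,A^{-l-1}$. We get $|F(\gamma(\tau))|\le A^{-l}$ for $|\tau|\le\sum_{k=l+1}^N1/L(A^{-k})$. Letting $N\to\infty$ and then $l\to\infty$ shows that $\gamma$ lies in $K$.

\medskip\noindent\textit{Step 3: proof of} (i). By \eqref{E:Norm}, $|F^\eps(z)|\le\eps+L(\eps)\dist(z,K)$. So each pair among $Y_1,\dots,Y_r$ satisfies the hypotheses of Proposition \ref{P:Key}, with the weight $2L$. For small $q\in K$ and small $t\in\R^r$, the point
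\[
\Psi(t,q)=e^{t^1Y_1}\cdots e^{t^rY_r}q
\]
therefore lies in $K$ and does not depend on the order of the factors. Moving the $j$-th factor to the left gives
\begin{equation}\label{E:dPsi}
\partial_{t^j}\Psi=Y_j\circ\Psi,\qquad1\le j\le r.
\end{equation}
The $x$ component of $\Psi(t,0)$ is $t$. Thus $\Sf=\{\Psi(t,0):t\text{ small}\}$ is a $C^1$ graph, and it is an integral manifold because it lies in $K$.

An admissible curve starting at $0$ stays in $K$ while it is in $U$, so it solves $\dot\gamma=\sum_{j\le r}u^jY_j(\gamma)$. By \eqref{E:dPsi} so does $\tau\mapsto\Psi(\int_0^\tau(u^1,\dots,u^r),0)$. By Osgood's inequality the two curves agree for small $\tau$.

Any other integral manifold through $0$ is, near $0$, a graph over $x$. The lift of a ray $\tau\mapsto\tau t$ to this graph is an integral curve of $\sum_jt^jY_j$, so it is $\tau\mapsto\Psi(\tau t,0)$. This proves uniqueness.

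\medskip\noindent\textit{Step 4: proof of} (ii). Now $K=U$ and $Y_1,\dots,Y_r$ is the canonical basis. Put
\begin{equation}\label{E:Phi}
\Phi(t,s)=\Psi(t,(0,s))=(t,\varphi(t,s)).
\end{equation}
This map is Lipschitz in $t$, uniformly in $s$, and $\tau\mapsto\Phi(\tau t,s)$ is an integral curve of $\sum_jt^jY_j$. Osgood's inequality, applied to $d(\tau)=|\varphi(\tau t,s)-\varphi(\tau t,s')|$, shows that $\Phi$ is continuous and injective. By invariance of domain it is a homeomorphism onto an open set. The requirements on $\partial_t\Phi$ follow from \eqref{E:dPsi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Sing}]
By Proposition \ref{P:Approx}, Theorem \ref{T:Gen}(i) applies at every point. By uniqueness, two integral manifolds intersect in a set which is open in both. So the integral manifolds form a basis for a topology on $\Omega$, whose components are injectively immersed integral manifolds. Admissible curves are continuous in this topology, and the points of $\Sf$ are joined to $p$ by admissible curves. Hence the components are the orbits.
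\end{proof}

\subsection{From integrability to involutivity}

A foliation with a rough tangent bundle need not be absolutely continuous, so we cannot simply integrate over the leaves. We use thin tubes around the leaves instead. Fix a nonnegative $\psi\in C_c^\infty(B(0,1))$ of integral $1$. In this subsection $X^\delta=\psi_\delta*X$.

\begin{prop}\label{P:Conv}
Let $\mu$ be any modulus. Let $X_1,\dots,X_r$ be $\Co^\mu$ vector fields of the form \eqref{E:Can} near $0\in\R^n$ whose span is locally integrable. There is a ball $B\ni0$ such that for all small $\delta>0$ and all $h\in C_c^\infty(B)$,
\begin{equation}\label{E:Weak}
\Big|\int[X_i^\delta,X_j^\delta]\,h\Big|\lesssim\mu(\delta)\|\nabla h\|_{L^1}+\frac{\mu(\delta)^2}\delta\|h\|_{L^1}.
\end{equation}
In particular, if the $X_j$ are $\Co^{\frac12+}$, then $[X_i,X_j]=0$ on $B$.
\end{prop}

\begin{proof}
Multiplying $\mu$ by a constant, we may assume that $f=(f_1,\dots,f_r)$ satisfies $|f(z)-f(z')|\le\mu(|z-z'|)$, and that $\lambda:=\mu(\delta)/\delta\ge1$.

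Let $\Phi$ be a parameterization with $\Phi(0,0)=0$. For $(t,s)$ near $(0,0)$, the Jacobian of $t\mapsto x(\Phi(t,s))$ is close to one fixed invertible matrix. The inverse function theorem therefore gives $\tau_0>0$ with the following property. For each $(x_0,y_0)\in B(0,\tau_0)$ there is a $C^1$ function $u$ on $B(x_0,\tau_0)$ with
\[
u(x_0)=y_0,\qquad\partial_ju=f_j(x,u).
\]
We call $u$ a leaf through $(x_0,y_0)$.

Let $B=B(0,\tau_0/2)$ and $\tau=c/\lambda$, where $0<c\le\frac12$ is fixed with $c(1+\sup|f|)<\tau_0/4$. The difference of two leaves satisfies $|\nabla(u-v)|\le\mu(|u-v|)\le\lambda(|u-v|+\delta)$. Hence
\begin{equation}\label{E:Tube}
|u-v|+\delta\ \text{ changes by a factor of at most $2$ along a segment of length at most }\tau.
\end{equation}

\noindent\textit{A partition of unity.} Take a lattice $\{x_a\}\subset\R^r$ of spacing $\approx\tau$ and a smooth partition of unity $\{\eta_a\}$ with $\supp\eta_a\subset B(x_a,\tau)$ and $|\nabla\eta_a|\lesssim\lambda$. Let $\{y_b\}=\frac\delta{\sqrt n}\Z^{n-r}$. For each $(x_a,y_b)\in B(0,\tau_0)$ choose a leaf $u_{ab}$ through it. Fix $\chi\in C_c^\infty(B(0,4))$ on $\R^{n-r}$, with $0\le\chi\le1$ and $\chi=1$ on $\overline{B(0,3)}$, and put
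\[
\chi_{ab}(x,y)=\chi\Big(\frac{y-u_{ab}(x)}\delta\Big),\qquad x\in B(x_a,\tau).
\]

Let $(x,y)\in B$ with $|x-x_a|<\tau$, and let $v$ be a leaf through $(x,y)$. Some $y_b$ is within $\delta$ of $v(x_a)$. For small $\delta$ we have $(x_a,y_b)\in B(0,\tau_0)$, and $\chi_{ab}(x,y)=1$ by \eqref{E:Tube}. Conversely, if $(x,y)\in\supp\chi_{ab}$, then \eqref{E:Tube} gives $|y_b-v(x_a)|\le9\delta$, which allows only boundedly many $b$. So the functions
\[
\zeta_{ab}=\eta_a\chi_{ab}\Big/\sum_{b'}\chi_{ab'}
\]
form a $C^1$ partition of unity on $B$ with bounded overlap.

Put $g_j^{ab}(x,y)=f_j^\delta(x,y)-\partial_ju_{ab}(x)$. Since $\partial_ju_{ab}=f_j(x,u_{ab})$, we have $|g_j^{ab}|\le5\mu(\delta)$ on $\supp\chi_{ab}$. Also $X_j^\delta\chi_{ab}=\delta^{-1}(\nabla\chi)\cdot g_j^{ab}$. Therefore $|X_j^\delta\zeta_{ab}|\lesssim\lambda$ on $B$.

\medskip\noindent\textit{The estimate.} The mixed distributional derivatives of $u_{ab}$ commute, so the $\partial_y$ component of $[X_i^\delta,X_j^\delta]$ is
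\[
X_i^\delta f_j^\delta-X_j^\delta f_i^\delta=X_i^\delta g_j^{ab}-X_j^\delta g_i^{ab}.
\]
As $g^{ab}$ is continuous, this identity may be tested against the $C^1_c$ function $h\zeta_{ab}$:
\[
\int(X_i^\delta f_j^\delta-X_j^\delta f_i^\delta)\,h\zeta_{ab}=\int\Big(g_i^{ab}\divg(h\zeta_{ab}X_j^\delta)-g_j^{ab}\divg(h\zeta_{ab}X_i^\delta)\Big).
\]
Since $|\divg X_j^\delta|\lesssim\lambda$, the last integrand is $\lesssim\mu(\delta)(|\nabla h|+\lambda|h|)$, and it is supported in $\supp\zeta_{ab}$. Summing over $a,b$ gives \eqref{E:Weak}.

For $\mu(\rho)=\rho^\alpha$ with $\frac12<\alpha<1$, the right side of \eqref{E:Weak} tends to $0$. On the other hand $[X_i^\delta,X_j^\delta]\to[X_i,X_j]$ as distributions, by Lemma \ref{L:Prod}. This gives the last assertion.
\end{proof}

\subsection{The constant rank case: proofs of Theorems \ref{T:Fro}, \ref{T:Char} and Corollary \ref{C:Flow}}

\begin{proof}[Proof of Theorem \ref{T:Fro}]
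Work in a chart with the canonical basis \eqref{E:Can}. If $\V$ is locally integrable, then $[X_i,X_j]=0$ by Proposition \ref{P:Conv}, so $\V$ is involutive.

If $\V$ is involutive, then $[X_i,X_j]=0$. Proposition \ref{P:Approx} and Theorem \ref{T:Gen}(ii) give the parameterization \eqref{E:Phi}. The function $d(\tau)=|\varphi(\tau t,s)-\varphi(\tau t,s')|$ is positive and satisfies $|d'|\le C|t|\mu(d)$. Integrating over $0\le\tau\le1$ gives \eqref{E:Hol}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Flow}]
If $[X,Y]=0$, use Propositions \ref{P:Approx} and \ref{P:Key} with $K=U$. If the flows commute, then $(t,s)\mapsto(t,e^{t^1X}e^{t^2Y}s)$ locally parameterizes the span of $\partial_{x^1}+X$ and $\partial_{x^2}+Y$ in $\R^2\times\R^n$. The bracket of these two fields is $[X,Y]$, and it vanishes by Proposition \ref{P:Conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Char}]
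Assume (a). Then $\V$ is locally integrable by Theorem \ref{T:Gen}(ii). On a ball, the basis has the concave modulus $\mu(\rho)=\inf_{0<\eps\le1}(L(\eps)\rho+2\eps)$. This modulus is Osgood, since $\mu(\rho)\le3\rho L(\rho)$ for $\rho\le1$.

Assume (b), and let $X_1,\dots,X_r$ be the canonical basis. Put
\[
\delta=\eps^2,\qquad V_j=\psi_\delta*X_j,\qquad\tilde X_j=\psi_\eps*V_j,\qquad L=L(\eps)=C\mu(\eps^2)/\eps^2.
\]
For large $C$, $L$ is an Osgood weight, $|\nabla V_j|,|\nabla\tilde X_j|\le L$, and $|\tilde X_j-X_j|\lesssim\mu(\delta)+\eps L\lesssim\eps L$. Moreover
\[
\big(\tilde X_i\cdot\nabla\tilde X_j-\psi_\eps*(V_i\cdot\nabla V_j)\big)(z)=\int\psi_\eps(z-z')\big(\tilde X_i(z)-V_i(z')\big)\cdot\nabla V_j(z')\,dz'=O(\eps L^2).
\]
By \eqref{E:Weak} with $h=\psi_\eps(z-\cdot)$, for $z$ near the base point,
\[
|\psi_\eps*[V_i,V_j](z)|\lesssim\mu(\delta)/\eps+\mu(\delta)^2/\delta\lesssim\eps L^2.
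\]
So $|[\tilde X_i,\tilde X_j]|\lesssim\eps L^2$, and (a) follows from Lemma \ref{L:Reindex}.
\end{proof}

\section{Examples for the Sharpness}\label{S:Ex}

\subsection{Preliminaries on non-Osgood moduli}

In this section $\int_0^1d\rho/\mu(\rho)<\infty$. To prove Theorems \ref{T:Sharp} and \ref{T:SharpSing} we may replace $\mu$ by any smaller non-Osgood modulus.

First replace $\mu$ by $\min(\mu,\mu_0)$, where $\mu_0(\rho)=\frac14\rho\log^2(e^2/\rho)$ for $\rho\le1$ and $\mu_0(\rho)=1$ for $\rho\ge1$. Then replace $\mu(\rho)$ by the average of $\mu(\lambda\rho)$ against a smooth probability density supported in $\frac12\le\lambda\le1$. Both operations preserve the class of non-Osgood moduli. So we may assume that $\mu$ is smooth on $(0,\infty)$ and
\[
\mu\le\mu_0\le1,\qquad|\mu^{(k)}(\rho)|\lesssim_k\mu(\rho)/\rho^k.
\]
In particular $\Co^\mu\subset\Co^{1-}$.

Define $W:[0,\infty)\to[0,\infty)$ by $\int_0^{W(t)}d\rho/\mu(\rho)=t$. Then $W(0)=0$, and for $t>0$
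\begin{equation}\label{E:W}
W'=\mu(W)>0,\qquad\frac1t\le\frac{\mu(W)}W,\qquad|W^{(k)}|\lesssim_kW\Big(\frac{\mu(W)}W\Big)^k.
\end{equation}
The second relation holds because $\mu$ is nondecreasing. The third follows by differentiating the first repeatedly.

\begin{lem}\label{L:Width}
Let $w\ge0$ be $1$-Lipschitz on $\R^n$. Let $g$ vanish on $\{w=0\}$ and be $C^1$ on $\{w>0\}$, with $|g|\le A\mu(w)$ and $|\nabla g|\le A\mu(w)/w$ there. Then $|g(z)-g(z')|\le4A\mu(|z-z'|)$ for all $z,z'$.
\end{lem}

\begin{proof}
Let $\rho=|z-z'|>0$. If $w\ge\rho$ on the segment $[z,z']$, then $|\nabla g|\le A\mu(\rho)/\rho$ on it. Otherwise $w(z),w(z')\le2\rho$, and $|g(z)|+|g(z')|\le2A\mu(2\rho)\le4A\mu(\rho)$.
\end{proof}

\subsection{Smooth vector fields without a leaf: proof of Theorem \ref{T:SharpSing}}

Let $w(x)=W(|x|)$ for $x\in\R$. By \eqref{E:W} and $\mu\le\mu_0$, every derivative of $W$ tends to $0$ at $0$. So $w$ is smooth and $1$-Lipschitz, and it vanishes only at $0$. Put
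\[
X=\partial_x,\qquad Y=(w(x)^2+y^2)\partial_y.
\]
Then $[X,Y]=cY$ with the locally integrable function
\[
c=\frac{2ww'}{w^2+y^2}=\partial_yg,\qquad g(x,y)=2w'(x)\arctan\frac y{w(x)},\qquad g(0,y)=0.
\]
By \eqref{E:W} we have $|g|\lesssim\mu(w)$, $|\partial_yg|\lesssim\mu(w)/w$ and $|\partial_xg|\lesssim\mu(w)^2/w\le\mu(w)/w$. Lemma \ref{L:Width} gives $g\in\Co^\mu\subset\Co^{1-}$. Hence $c\in\Co^{\mu-1}_\loc\cap\Co^{0-}_\loc$.

The span of $X,Y$ has dimension $1$ at the origin and dimension $2$ everywhere else. So no integral manifold passes through the origin.\qed

\subsection{A subbundle without integral manifolds: proof of Theorem \ref{T:Sharp}}

We work in $\R^2_x\times\R_y$. To a form $f=f_1(x,y)dx^1+f_2(x,y)dx^2$ we associate the plane field $\V_f=\ker(dy-f)$. A \textbf{solution} of $f$ over an open disc $D\subset\R^2$ is a function $u\in C^1(D)$ with $du=f(x,u)$. Every integral manifold of $\V_f$ is locally the graph of a solution.

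Let $\Fs$ be the set of compactly supported $f\in\Co^\mu$ for which $\V_f$ is smooth and involutive outside $P\times\R$, for some finite set $P\subset\R^2$. Let $\overline\Fs$ be its closure in the $\Co^\mu$ norm. This is a nonempty complete metric space.

\begin{lem}\label{L:Remove}
For every $f\in\overline\Fs$, the subbundle $\V_f$ is involutive in the sense of distributions.
\end{lem}

\begin{proof}
We must show that $T(f)=\partial_1f_2-\partial_2f_1+f_1\partial_yf_2-f_2\partial_yf_1$ vanishes. Since $\Co^\mu\subset\Co^{\frac34}$, the map $T:\Co^\mu\to\Co^{-\frac12}$ is continuous. So we may assume $f\in\Fs$. Then $T(f)$ is supported in $P\times\R$.

Let $\chi_\delta(x)$ be a smooth cutoff, equal to $1$ near $P$ and supported within distance $\delta$ of $P$, with $|\nabla\chi_\delta|\lesssim1/\delta$. For any test function $h$,
\[
|\langle T(f),h\rangle|=|\langle T(f),\chi_\delta h\rangle|\lesssim\|\chi_\delta h\|_{W^{1,1}}\lesssim\delta.
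\]
Let $\delta\to0$.
\end{proof}

\begin{prop}[Small plugs]\label{P:Plug}
Let $D\subset\R^2$ be an open disc and let $M>0$. There are $g\in\Fs$, supported in $D\times\R$ and of arbitrarily small $\Co^\mu$ norm, which have no solution $v:D\to[-M,M]$.
\end{prop}

\begin{proof}
Fix seven open discs $D_0,\dots,D_6$ with disjoint closures in $D$. We use two small parameters: first $0<\kappa\le1$, and then $\eta>0$, chosen small in terms of $\kappa$. Implicit constants depend on neither. In Steps 1--3 we build a plug over one disc $D_j$.

\medskip\noindent\textit{Step 1: the plug and its norm.} Identify $\R^2$ with $\mathbb C$. Pick distinct points $p_\pm\in D_j$, and let $P=\{p_+,p_-\}$ and $\ell(x)=\dist(x,P)$. The function $\Theta=\arg\frac{x-p_+}{x-p_-}$ has a single-valued branch off the segment $[p_-,p_+]$. Take $\chi\in C_c^\infty(D_j)$ equal to $1$ near this segment. Then $d(\chi\Theta)$ extends to a smooth closed form $\vartheta$ on $\R^2\setminus P$. It is not exact on $D_j\setminus P$, and
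\[
|\vartheta|\lesssim\ell^{-1},\qquad|\nabla\vartheta|\lesssim\ell^{-2}.
\]

Fix a smooth nondecreasing function $\zeta$ with $\zeta(t)=t$ for $t\le\frac12$ and $\zeta(t)=1$ for $t\ge1$. Put
\[
w(x)=\eta\,\zeta\Big(\frac{W(\kappa\ell(x))}\eta\Big),\qquad\Lambda=\kappa\,\frac{\mu(w)}w,\qquad\ell_\eta=\frac{W^{-1}(\eta)}\kappa.
\]
Note that $\ell_\eta\to0$ as $\eta\to0$. For small $\eta$ the set $\{\ell\le\ell_\eta\}$ consists of two disjoint closed discs in $D_j$. On it $w\approx W(\kappa\ell)$, and outside it $w=\eta$. The function $w$ is continuous, vanishes exactly on $P$, and is smooth elsewhere. We claim that off $P$,
\begin{equation}\label{E:w}
\ell^{-1}\lesssim\Lambda,\qquad|\nabla w|\lesssim w\Lambda,\qquad|\nabla^2w|\lesssim w\Lambda^2.
\end{equation}
For $\ell\le\ell_\eta$ the first bound is the second relation of \eqref{E:W} at $t=\kappa\ell$. For $\ell\ge\ell_\eta$ the same relation gives $\ell^{-1}\le\ell_\eta^{-1}\le\kappa\mu(\eta)/\eta=\Lambda$. The other two bounds follow from \eqref{E:W}, the first bound and $w\le\eta$, because on $\{\ell\le\ell_\eta\}$
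\[
|\nabla w|\lesssim\kappa W',\qquad|\nabla^2w|\lesssim\eta^{-1}(\kappa W')^2+\kappa^2|W''|+\kappa W'\ell^{-1}.
\]
In particular $|\nabla w|\lesssim\mu(\eta)$, so $w$ is $1$-Lipschitz for small $\eta$.

Fix $a\in C_c^\infty(-3,3)$ with $a(s)=s$ for $|s|\le2$. Fix $b\in C^\infty(\R)$ which is positive on $(-1,1)$ and zero elsewhere. Define
\begin{equation}\label{E:Plug}
g_j=a\Big(\frac yw\Big)\,dw+w\,b\Big(\frac yw\Big)\,\vartheta\quad\text{for }x\notin P,\qquad g_j=0\quad\text{for }x\in P.
\end{equation}
It has compact support in $D_j\times[-3\eta,3\eta]$. By \eqref{E:w} and $w\Lambda=\kappa\mu(w)\le1$,
\[
|g_j|\lesssim w\Lambda,\qquad|\partial_yg_j|\lesssim\Lambda,\qquad|\nabla_xg_j|\lesssim w\Lambda^2\le\Lambda.
\]
Lemma \ref{L:Width} gives $\|g_j\|_{\Co^\mu}\lesssim\kappa$.

\medskip\noindent\textit{Step 2: $g_j\in\Fs$.} Let $\theta=dy-g_j$ and $x\notin P$. Where $|y|>w$, the form $\theta=dy-a(y/w)\,dw$ is pulled back from the $(w,y)$-plane, so $\theta\wedge d\theta=0$. Where $|y|<2w$, put $s=y/w$. Then
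\begin{equation}\label{E:Inside}
\theta=w\,\theta_0,\qquad\theta_0=ds-b(s)\vartheta.
\end{equation}
Since $d\theta_0=-b'(s)\,\theta_0\wedge\vartheta$, again $\theta\wedge d\theta=0$.

\medskip\noindent\textit{Step 3: the obstruction.} Let $g$ agree with $g_j$ on $D_j\times[-3\eta,3\eta]$. We claim that every solution $v$ of $g$ over $D_j$ satisfies $|v|\ge w$.

Let $s=v/w$ on $D_j\setminus P$. By \eqref{E:Inside}, $ds=b(s)\vartheta$ wherever $|s|<2$. Since $b(\pm1)=0$, uniqueness for ODEs along rays shows that $\{|s|=1\}$ is open. So $\{|s|<1\}$ is open and closed in the connected set $D_j\setminus P$. If it were nonempty it would be all of $D_j\setminus P$. Then $\vartheta=d\int_0^sd\sigma/b(\sigma)$ would be exact there, a contradiction.

\medskip\noindent\textit{Step 4: blocking all heights.} For $k\in\Z$ let $j(k)\in\{0,\dots,6\}$ be its residue modulo $7$, and put
\[
g(x,y)=\sum_{|k|\eta\le M}g_{j(k)}(x,y-k\eta).
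\]
The summands have disjoint compact supports. Hence $g\in\Fs$. At most two summands contribute to any difference $g(z)-g(z')$, so $\|g\|_{\Co^\mu}\lesssim\kappa$.

Suppose that $v:D\to[-M,M]$ is a solution. On the connected open set $D\setminus\bigcup_j\overline{D_j}$ it equals a constant $v_0$. Choose $k$ with $|k|\eta\le M$ and $|v_0-k\eta|<\eta$. At points of $D_{j(k)}$ close to its boundary we have $|v-k\eta|<\eta=w$. After a vertical translation by $k\eta$, this contradicts Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Sharp}]
For an open disc $D$ and $M>0$, let $\mathscr N_{D,M}$ be the set of $f\in\overline\Fs$ which have a solution $u:D\to[-M,M]$. It is closed by the Arzel\`a--Ascoli theorem. We show that its complement is dense. It suffices to approximate a given $f\in\Fs$.

Choose a disc $D'\Subset D$, with center $x_0$, whose closure misses the finite set $P$ of $f$. Near $\overline{D'}\times\R$ the form $f$ is smooth and $\V_f$ is involutive, and $f$ vanishes for large $|y|$. By the smooth Frobenius theorem there are solutions $h(\cdot,s)$ over a neighborhood of $\overline{D'}$ with $h(x_0,s)=s$. The map $H(x,s)=(x,h(x,s))$ is a diffeomorphism of $\overline{D'}\times\R$ which is the identity for large $|s|$. Choose $M'$ such that $|h(x,s)|\le M$ implies $|s|\le M'$.

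Let $g$ be given by Proposition \ref{P:Plug} for $D'$ and $M'$, and put
\[
\tilde f=f+(\partial_sh\cdot g)\circ H^{-1},
\]
where the last term is extended by zero. Over $D'$ we have $H^*(dy-\tilde f)=\partial_sh\cdot(ds-g)$, so $H$ carries $\V_g$ to $\V_{\tilde f}$. Since $H$ preserves vertical lines, $\tilde f\in\Fs$. A solution $u:D\to[-M,M]$ of $\tilde f$ would pull back to a solution $v:D'\to[-M',M']$ of $g$. Hence $\tilde f\notin\mathscr N_{D,M}$. Finally $H$ is bi-Lipschitz and $\partial_sh$ is bounded and Lipschitz, so $\|\tilde f-f\|_{\Co^\mu}\le C_{f,D'}\|g\|_{\Co^\mu}$. This can be made arbitrarily small.

By Baire's theorem, some $f\in\overline\Fs$ lies outside $\mathscr N_{D,M}$ for all discs $D$ with rational center and radius and all positive integers $M$. Then $\V_f$ has no integral manifold, and it is involutive by Lemma \ref{L:Remove}. This proves the case $r=2$, $n=3$.

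In general, take on $\R^r_x\times\R^{n-r}_y$ the span of
\[
\partial_{x^j}+f_j(x^1,x^2,y^1)\,\partial_{y^1}\quad(j=1,2),\qquad\partial_{x^j}\quad(3\le j\le r).
\]
These fields commute as distributions. An integral manifold would locally be a graph $y=u(x)$, and $u^1$, with $x^3,\dots,x^r$ frozen, would be a solution of $f$.
\end{proof}

\end{document}
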